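\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sh}{\mathcal{S}}
\DeclareMathOperator{\Diff}{D}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{A short proof of the existence of bimodal water waves\\
with critical layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Ehrnstr\"om, Escher and Wahl\'en on
the bifurcation of steady gravity waves with linear vorticity from one- and
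two-dimensional kernels. Waves with prescribed Fourier amplitudes are first
sustained by an artificial surface pressure, and the parameters of the flow
are then tuned so that this pressure vanishes. One system of two equations
covers both resonant and non-resonant modes.
\end{abstract}

\section{Introduction}

A steady water wave on a rotational current may contain \emph{critical
layers}, regions filled with closed streamlines. The existence theory of
Constantin and Strauss \cite{CS} allows general vorticity but excludes
stagnation, and exact waves with a critical layer were first obtained for
constant vorticity \cite{W,CV}. Ehrnstr\"om, Escher and Wahl\'en \cite{EEW}
showed that much more happens when the vorticity is a linear function of the
stream function. The number of critical layers can be arbitrarily large, and
two wave numbers $k_1<k_2$ can solve the dispersion relation at once. Their
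main results, \cite[Theorems 4.6 and 4.8]{EEW}, describe the solutions near a
laminar flow at which the linearized problem has a kernel of dimension one or
two. In the second case there is a sheet of \emph{bimodal} waves.

The proof in \cite{EEW} conjugates the linearized operator to a simpler one,
identifies its range as an orthogonal complement, and performs a
Lyapunov--Schmidt reduction. Transversality is checked by pairing parameter
derivatives of the operator with the kernel, which leads to a determinant that
is evaluated in three cases. The resonant situation $k_2/k_1\in\Z$ needs a
second reduced system. The same framework was used for trimodal waves in
\cite{EW}, and with other bifurcation parameters in \cite{AV}. Abstract
multi-parameter forms of the Crandall--Rabinowitz theorem \cite{CR} can be
found in \cite{Seth,HTW}; in those, the Fredholm and transversality properties
are hypotheses that remain to be verified. Kozlov and Lokharu \cite{KL}
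obtained waves with any number of modes and avoided the determinant, but they
did so by a preliminary spectral reduction and by perturbing the vorticity
function away from the linear class.

Here we reprove both theorems of \cite{EEW}, including the uniqueness
statements, by a more direct route. We apply a pressure with wave numbers
$k_1,k_2$ to the surface and prescribe the amplitudes $t_1,t_2$ of the
response. This forced problem is nondegenerate, and its linearization is solved
explicitly \emph{for all nearby values of the parameters}. The pressure is
therefore, to first order in $t$, the amplitude times the dispersion function
of each mode. Consequently we need no description of the range and no parameter
derivatives of operators. Transversality becomes a property of the scalar
function $\sqrt z\coth\sqrt z$, and follows from its Riccati equation. Finally,
a single application of the implicit function theorem, with $t_1^2/t_2$ as an
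independent variable, removes the pressure in the resonant and the non-resonant
case alike.

Several ingredients are borrowed. The forced problem is a bordered system, a
variant of the Lyapunov--Schmidt method that is familiar in numerical
bifurcation theory \cite{AB,Gov}. Our choice of unknown is a nonlinear form of
Alinhac's good unknown \cite{Al}; the linear form underlies the isomorphism
$\mathcal T$ of \cite{EEW} and the change of variables in \cite{KL}. Using
subspaces of smaller period to divide the reduced equations by $t_j$ comes from
\cite{BT,EEW}. The derivative formula in Lemma~\ref{lem:trans} appears in the
study of kernels in \cite[Lemma 4.3]{EEW} and \cite[\S4]{EW}, and small
quotients $|t|^2/|t_j|$ appear in \cite{KL}. Our contribution is the way these
are combined. No result from these papers is used: the proof relies only on the
analytic implicit function theorem \cite[Chapter 4]{BuT}, the Fredholm
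alternative, and Schauder theory for the Laplacian on a flat strip.

Section~\ref{sec:prelim} states the problem and Section~\ref{sec:setting}
linearizes it. The two theorems are proved in Section~\ref{sec:bif}.
Section~\ref{sec:appl}, which is not needed for their proofs, exhibits
parameters to which they apply and locates the critical layers.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Stream-function formulation}
With gravity and undisturbed depth scaled to one, we seek a profile $\eta>-1$
and a stream function $\psi$ on $\{0\le y\le 1+\eta(x)\}$ such that
\begin{equation}\label{eq:problem}
\begin{aligned}
\Delta\psi&=\alpha\psi &&\text{for } 0<y<1+\eta,\\
\psi&=m_0 &&\text{for } y=0,\\
\psi=m_1,\qquad \tfrac12|\nabla\psi|^2+\eta&=Q &&\text{for } y=1+\eta.
\end{aligned}
\end{equation}
The velocity in the frame of the wave is $(\psi_y,-\psi_x)$. We fix $\kappa>0$
and $\beta\in(0,1)$. All function spaces below consist of functions that are
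even and $2\pi/\kappa$-periodic in $x$, so their Fourier modes are $\cos kx$
with $k\in\{0,\kappa,2\kappa,\dots\}$.

\subsubsection*{Laminar flows}
Let $\Lambda=(\mu,\alpha,\lambda)$, where $\alpha<0$ and $\mu\sin\lambda\ne0$,
and put
\[
\theta_0:=\sqrt{-\alpha},\qquad
\psi_0(y):=\mu\cos(\theta_0(y-1)+\lambda),\qquad
U:=\psi_0'(1)=-\mu\theta_0\sin\lambda\ne0.
\]
We always take $m_0=\psi_0(0)$, $m_1=\psi_0(1)$ and $Q=U^2/2$, so that
$(\eta,\psi)=(0,\psi_0)$ solves \eqref{eq:problem}. We shall also use
\begin{equation}\label{eq:b}
b(\Lambda):=\frac1{U^2}+\frac{\psi_0''(1)}{U}
=\frac{1}{\mu^2\theta_0^2\sin^2\lambda}+\theta_0\cot\lambda .
\end{equation}

\subsubsection*{The flattening transform}
The coordinate $s=y/(1+\eta(x))$ maps the closed fluid domain onto
$\Sigma:=\R\times[0,1]$. As in \cite{EEW}, solutions are described by
\[
w=(\eta,\hat\phi),\qquad \hat\phi(x,s):=\psi(x,(1+\eta)s)-\psi_0(s),
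\]
which belongs to the space
\[
X:=\{(\eta,\hat\phi)\in C^{2+\beta}(\R)\times C^{2+\beta}(\Sigma):
\hat\phi|_{s=0}=\hat\phi|_{s=1}=0\}.
\]
Let $\FF(w,\Lambda)\in C^\beta(\Sigma)\times C^{1+\beta}(\R)$ be the pair formed
by $\Delta\psi-\alpha\psi$ and the surface value of
$\frac12|\nabla\psi|^2+\eta-Q$, written in the variables $(x,s)$. Then
\eqref{eq:problem} reads $\FF(w,\Lambda)=0$. A solution is \emph{nontrivial} if
$w\ne0$.

\section{Functional-analytic setting}\label{sec:setting}

\subsubsection*{The map $\GG$}
It is easier to subtract the laminar flow before flattening. We therefore
compute with
\[
v=(\eta,\phi),\qquad \phi(x,s):=(\psi-\psi_0)(x,(1+\eta)s),
\]
in the space
$\tilde X:=\{(\eta,\phi)\in C^{2+\beta}(\R)\times C^{2+\beta}(\Sigma):
\phi|_{s=0}=0\}$. The two unknowns are related by
\begin{equation}\label{eq:change}
\hat\phi=\phi+\psi_0((1+\eta)s)-\psi_0(s).
\end{equation}
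H\"older spaces are Banach algebras and $\psi_0$ is entire. Hence $v\mapsto w$
is a diffeomorphism of $\tilde X$ which fixes $0$, and both it and its inverse
are analytic jointly with $\Lambda$. Its derivative at $0$ is
$(\eta,\phi)\mapsto(\eta,\phi+s\psi_0'(s)\eta)$.

Let $\pa_1:=\pa_x-s\eta_x(1+\eta)^{-1}\pa_s$ and $\pa_2:=(1+\eta)^{-1}\pa_s$ be
the physical derivatives. Since $\psi_0''=\alpha\psi_0$, problem
\eqref{eq:problem} becomes $\GG(v,\Lambda)=0$, where
\begin{align*}
\GG_1&:=(\pa_1^2+\pa_2^2-\alpha)\phi,\\
\GG_2&:=\phi|_{s=1}+\psi_0(1+\eta)-\psi_0(1),\\
\GG_3&:=\tfrac12\bigl[(\pa_1\phi)^2+(\psi_0'(1+\eta)+\pa_2\phi)^2\bigr]_{s=1}
+\eta-\tfrac12U^2 .
\end{align*}
Indeed, $\GG_2=\hat\phi|_{s=1}$, so $\GG_2=0$ says that $w\in X$, and then
$(\GG_1,\GG_3)=\FF(w,\Lambda)$. For $\min\eta>-1$ the map $\GG$ is analytic,
with values in $Y:=C^\beta(\Sigma)\times C^{2+\beta}(\R)\times C^{1+\beta}(\R)$,
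and $\GG(0,\Lambda)=0$.

\subsubsection*{Linearization}
As $\GG_1$ is linear in $\phi$, the derivative
$\LL(\Lambda):=\Diff_v\GG(0,\Lambda)$ can be read off:
\[
\LL v=\bigl((\Delta-\alpha)\phi,\ \ \phi|_{s=1}+U\eta,\ \
U\phi_s|_{s=1}+U^2b\,\eta\bigr),\qquad \Delta=\pa_x^2+\pa_s^2 .
\]
Let $f_k$ solve $f_k''=(k^2+\alpha)f_k$ with $f_k(0)=0$ and $f_k'(0)=1$. Thus
$f_k(s)=\sinh(\sqrt z\,s)/\sqrt z$, an entire function of $z=k^2+\alpha$. Define
\[
v_k(\Lambda):=\bigl(-f_k(1)/U,\ f_k(s)\bigr)\cos kx,\qquad
d_k(\Lambda):=U\bigl(f_k'(1)-bf_k(1)\bigr),
\]
and let the \emph{amplitude} $A_kv$ be the coefficient of $\cos kx$ in
$\phi_s(\cdot,0)$. Then
\begin{equation}\label{eq:mode}
\LL v_k=(0,0,d_k\cos kx),\qquad A_kv_k=1.
\end{equation}

\begin{lemma}[Fourier modes]\label{lem:modes}
If $\LL v=(0,0,g)$, then the $k$th Fourier component of $v$ is $(A_kv)v_k$, and
the coefficient of $\cos kx$ in $g$ is $d_kA_kv$.
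\end{lemma}

\begin{proof}
The $k$th coefficient of $\phi$ solves the same differential equation as $f_k$
and vanishes at $s=0$, so it equals $(A_kv)f_k$. The second component of
$\LL v$ then determines that of $\eta$, and \eqref{eq:mode} gives that of $g$.
\end{proof}

The numbers $f_k(1)$ and $f_k'(1)$ cannot both vanish. Hence $d_k=0$ exactly
when $f_k(1)\ne0$ and
\begin{equation}\label{eq:dispersion}
\ell(k^2+\alpha)=b(\Lambda),\qquad\text{where}\quad
\ell(z):=\sqrt z\coth\sqrt z .
\end{equation}
This is the dispersion relation. It has finitely many roots
$k\in\{0,\kappa,2\kappa,\dots\}$, because $\ell(z)\to\infty$ as $z\to\infty$. By
Lemma~\ref{lem:modes} the corresponding $v_k$ form a basis of $\ker\LL$. By the
chain rule, a basis of $\ker\Diff_w\FF(0,\Lambda)$ is given by their images
under the derivative of \eqref{eq:change}, namely
\[
w_k(\Lambda):=\Bigl(-\frac{f_k(1)}U,\ f_k(s)-\frac{f_k(1)}{U}s\psi_0'(s)\Bigr)
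\cos kx .
\]

We need one classical fact from Schauder theory \cite{ADN},
\cite[Chapter 6]{GT}: the map
\begin{equation}\label{eq:schauder}
\{\phi\in C^{2+\beta}(\Sigma):\phi|_{s=0}=0\}\to
C^\beta(\Sigma)\times C^{1+\beta}(\R),\qquad
\phi\mapsto(\Delta\phi,\ \phi_s|_{s=1}),
\end{equation}
is an isomorphism. (The two boundary conditions are imposed on disjoint
boundary components. Injectivity follows by integration by parts, and
surjectivity by solving for the Fej\'er means of the data and passing to the
limit with the Schauder estimate.)

\section{Bifurcation}\label{sec:bif}

Fix $\Lambda^*=(\mu^*,\alpha^*,\lambda^*)$ and let $k_1<\dots<k_n$ be the roots
of \eqref{eq:dispersion} at $\Lambda^*$. As in \cite{EEW}, we assume throughout
that $k_1>0$. The kernel of $\Diff_w\FF(0,\Lambda^*)$ has dimension $n$ and
basis $w_j^*:=w_{k_j}(\Lambda^*)$. Put
\[
z_j:=k_j^2+\alpha^*,\qquad a:=\ell(z_1)=\dots=\ell(z_n).
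\]

\begin{lemma}[Transversality]\label{lem:trans}
We have $\pa_\mu d_{k_j}(\Lambda^*)\ne0$. If $n=2$, and either $a\notin\{0,1\}$
or $z_2=0$, then the Jacobian matrix of $(d_{k_1},d_{k_2})$ with respect to
$(\mu,\alpha)$ is invertible at $\Lambda^*$.
\end{lemma}

\begin{proof}
Near $\Lambda^*$ we have $d_{k_j}=Uf_{k_j}(1)\,[\ell(k_j^2+\alpha)-b]$. At
$\Lambda^*$ the bracket vanishes and the factor in front does not, so it
suffices to consider the brackets. Their $\mu$-derivative is
$-b_\mu=2/(\mu U^2)\ne0$, and their Jacobian determinant is
$b_\mu(\ell'(z_1)-\ell'(z_2))$. Now $\ell(z)=1+z/3+O(z^2)$, and
$\coth'=1-\coth^2$ gives
\[
\ell'(z)=\frac12+\frac{\ell(z)(1-\ell(z))}{2z},\qquad z\ne0.
\]
If $a\notin\{0,1\}$, then $z_1,z_2\neq0$ and
$\ell'(z_1)-\ell'(z_2)=\frac12a(1-a)(z_1^{-1}-z_2^{-1})\ne0$. If $z_2=0$, then
$a=1$ and the difference is $\frac12-\frac13$.
\end{proof}

\subsubsection*{Forced waves}
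For given $t\in\R^n$ and $\Lambda$, consider the problem
\begin{equation}\label{eq:forced}
\GG(v,\Lambda)=\Bigl(0,\,0,\,\sum_{j=1}^np_j\cos k_jx\Bigr),\qquad
Av:=(A_{k_1}v,\dots,A_{k_n}v)=t,
\end{equation}
with unknowns $(v,p)\in\tilde X\times\R^n$. Up to sign, the sum is a pressure
acting on the surface. We write $e_j$ for the unit vectors of $\R^n$.

\begin{lemma}[Forced waves]\label{lem:forced}
For $(t,\Lambda)$ near $(0,\Lambda^*)$, problem \eqref{eq:forced} has exactly
one solution $v(t,\Lambda)$, $p(t,\Lambda)$ in a fixed neighbourhood of the
origin. It is analytic in $(t,\Lambda)$ and vanishes for $t=0$. Moreover:
\begin{itemize}
\item[a)] $\pa_{t_j}v(0,\Lambda)=v_{k_j}(\Lambda)$ and
$\pa_{t_j}p(0,\Lambda)=d_{k_j}(\Lambda)e_j$.
\item[b)] If $t=t_je_j$, then $v(t,\Lambda)$ has period $2\pi/k_j$, and
$p_i(t,\Lambda)=0$ whenever $k_i\notin k_j\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
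The linearization of \eqref{eq:forced} at $(v,p)=0$ is the operator
\[
\MM(\Lambda)(v,p):=\bigl(\LL v-(0,0,{\textstyle\sum_j}\,p_j\cos k_jx),\ Av\bigr)
\]
from $\tilde X\times\R^n$ to $Y\times\R^n$. It differs by a compact operator from
\[
(v,p)\mapsto\bigl((\Delta\phi,\ \phi|_{s=1}+U\eta,\ U\phi_s|_{s=1}),\ p\bigr),
\]
which is invertible: one finds $\phi$ from \eqref{eq:schauder}, and then $\eta$.
So $\MM$ is invertible as soon as it is injective. Let
$\MM(\Lambda^*)(v,p)=0$. For $k\notin\{k_1,\dots,k_n\}$, Lemma~\ref{lem:modes}
gives $d_kA_kv=0$, whence $A_kv=0$. The remaining amplitudes vanish because
$Av=0$. By the same lemma $v=0$, and then $p=0$. Thus $\MM(\Lambda)$ is
invertible at $\Lambda^*$, and hence near it. The implicit function theorem
gives the solution, and uniqueness shows that it vanishes for $t=0$.

Differentiating \eqref{eq:forced} at $t=0$ gives
$\MM(\Lambda)(\pa_{t_j}v,\pa_{t_j}p)=(0,e_j)$. By \eqref{eq:mode}, the pair
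$(v_{k_j},d_{k_j}e_j)$ solves the same equation. This proves a).

For b), repeat the construction with $k_j$ in place of $\kappa$, so that only
the roots $k_i\in k_j\Z$ take part. The resulting $v$ has period $2\pi/k_j$, so
$A_{k_i}v=0$ for the other roots. Setting $p_i=0$ for those, we obtain a small
solution of \eqref{eq:forced}, and uniqueness applies.
\end{proof}

Let $w(t,\Lambda)\in X$ correspond to $v(t,\Lambda)$ under \eqref{eq:change}.
Every small solution of $\GG=0$ solves \eqref{eq:forced} with $p=0$ and $t=Av$.
Therefore, near $(0,\Lambda^*)$, \emph{the nontrivial solutions of $\FF=0$ are
exactly the pairs $(w(t,\Lambda),\Lambda)$ with $t\ne0$ and $p(t,\Lambda)=0$}.
By a),
\begin{equation}\label{eq:expansion}
w(t,\Lambda)=\sum_{j=1}^nt_jw_j^*+O\bigl(|t|^2+|t|\,|\Lambda-\Lambda^*|\bigr).
\end{equation}
From now on $\lambda=\lambda^*$, and a \emph{solution} is a triple
$(w,\mu,\alpha)$ with $\FF(w,\mu,\alpha,\lambda^*)=0$.

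\subsubsection*{Bifurcation from a one-dimensional kernel}

\begin{theorem}[One-dimensional bifurcation]\label{thm:one}
Let $n=1$. Near $(0,\mu^*,\alpha^*)$ the nontrivial solutions are exactly
\[
(\overline w(t,\alpha),\overline\mu(t,\alpha),\alpha),\qquad t\ne0,
\]
where $\overline w$ and $\overline\mu$ are analytic near $(0,\alpha^*)$, with
$\overline w(0,\alpha)=0$ and $\overline\mu(0,\alpha^*)=\mu^*$. In particular,
those with $\alpha=\alpha^*$ form a single analytic curve, along which
$\overline w=tw_1^*+O(t^2)$. The profiles on this curve have minimal period
$2\pi/k_1$, with one crest and one trough in each such period, and are strictly
monotone in between.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:forced}, $p=t\,q(t,\Lambda)$ with $q$ analytic and
$q(0,\Lambda)=d_{k_1}(\Lambda)$. By Lemma~\ref{lem:trans}, the equation $q=0$ has
a locally unique solution $\mu=\overline\mu(t,\alpha)$. The expansion follows
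from \eqref{eq:expansion}.

Along the curve, $\eta=t(c\cos k_1x+g)$ with a constant $c\ne0$ and
$\|g\|_{C^2}=O(|t|)$. The function $g$ is even and, by b), has period
$2\pi/k_1$. So $g'$ vanishes at $0$ and $\pi/k_1$, and between these points
$|g'(x)|\le C|t|\sin k_1x$. For small $t\neq0$ it follows that $\eta'\ne0$ on
$(0,\pi/k_1)$.
\end{proof}

\subsubsection*{Bifurcation from a two-dimensional kernel}
Let $n=2$. Theorem~\ref{thm:one}, with $k_2$ in place of $\kappa$, shows that the
nontrivial solutions of period $2\pi/k_2$ near $(0,\mu^*,\alpha^*)$ form an
analytic sheet $\Sh^{(k_2)}$. If $k_2/k_1\notin\Z$, those of period $2\pi/k_1$
likewise form a sheet $\Sh^{(k_1)}$. Let $X_0$ be any closed complement of the
kernel in $X$, and let $\Pi w\in\R^2$ be the coordinates, in the basis
$w_1^*,w_2^*$, of the projection of $w$ along $X_0$.

\begin{theorem}[Two-dimensional bifurcation]\label{thm:two}
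Let $n=2$, and suppose that $a\notin\{0,1\}$ or $k_2^2+\alpha^*=0$.
\begin{itemize}
\item[i)] Let $k_2/k_1\notin\Z$. There is an analytic map
$t\mapsto(\overline w,\overline\mu,\overline\alpha)$ on a disc $|t|<\ve$ in
$\R^2$, equal to $(0,\mu^*,\alpha^*)$ at $t=0$, whose values for $t\ne0$ form a
sheet $\Sh^{\rm mixed}$ of nontrivial solutions with
\[
\overline w=t_1w_1^*+t_2w_2^*+O(|t|^2).
\]
Every nontrivial solution near $(0,\mu^*,\alpha^*)$ lies in
$\Sh^{\rm mixed}\cup\Sh^{(k_1)}\cup\Sh^{(k_2)}$.

\item[ii)] Let $k_2/k_1\in\Z$, $\delta\in(0,\pi/2)$ and
$I_\delta:=\{\upsilon:\delta<|\upsilon|<\pi-\delta\}$. There is an analytic map
$(r,\upsilon)\mapsto(\overline w,\overline\mu,\overline\alpha)$ on
$(-\ve,\ve)\times I_\delta$, equal to $(0,\mu^*,\alpha^*)$ for $r=0$, whose
values for $r>0$ form a sheet $\Sh_\delta^{\rm mixed}$ of nontrivial solutions
with
\[
\overline w=r\cos(\upsilon)w_1^*+r\sin(\upsilon)w_2^*+O(r^2).
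\]
Every nontrivial solution near $(0,\mu^*,\alpha^*)$ for which the polar angle of
$\Pi w$ belongs to $I_\delta$ lies in $\Sh_\delta^{\rm mixed}\cup\Sh^{(k_2)}$.
\end{itemize}
\end{theorem}

\begin{proof}
We use a) and b) of Lemma~\ref{lem:forced}. By b), $p_1$ vanishes for $t_1=0$. By
a), $p_2(t_1,0,\Lambda)=O(t_1^2)$. Hence
\[
p_1=t_1\,q_1(t,\Lambda),\qquad
p_2=t_2\,q_2(t,\Lambda)+t_1^2\,\rho(t_1,\Lambda),
\]
with analytic $q_1,q_2,\rho$, and $q_j(0,\Lambda)=d_{k_j}(\Lambda)$. If
$k_2/k_1\notin\Z$, then $\rho\equiv0$, again by b). Introduce a new real
variable $\sigma$ and consider the system
\begin{equation}\label{eq:system}
q_1=0,\qquad q_2+\sigma\rho=0 .
\end{equation}
For $(t,\sigma)=0$ it reduces to $d_{k_1}=d_{k_2}=0$. By Lemma~\ref{lem:trans} it
therefore has a locally unique solution $(\mu,\alpha)$, analytic in
$(t,\sigma)$ and equal to $(\mu^*,\alpha^*)+O(|t|+|\sigma|)$.

In case i) take $\sigma=0$. In case ii) take
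\[
t=r(\cos\upsilon,\sin\upsilon),\qquad
\sigma=\frac{t_1^2}{t_2}=r\,\frac{\cos^2\upsilon}{\sin\upsilon},
\]
which is analytic and $O(r)$ for $\upsilon\in I_\delta$. In both cases
\[
p=\bigl(t_1q_1,\ t_2(q_2+\sigma\rho)\bigr).
\]
So \eqref{eq:system} yields a sheet of solutions, and \eqref{eq:expansion} gives
the stated expansion. Conversely, consider a nontrivial solution near
$(0,\mu^*,\alpha^*)$, with $\upsilon\in I_\delta$ in case ii). If $t_1t_2\ne0$,
it satisfies \eqref{eq:system} and so lies on the sheet. If $t_1=0$, it lies in
$\Sh^{(k_2)}$ by b). If $t_2=0$, which is possible only in case i), it lies in
$\Sh^{(k_1)}$. This proves i), and it proves ii) with the angle of $t$ in place
of the angle of $\Pi w$.

To change from one angle to the other, start from the sheet just constructed for
$\delta/2$. By \eqref{eq:expansion}, $\Pi w=t+o(|t|)$ as
$(t,\Lambda)\to(0,\Lambda^*)$. Thus a nearby solution for which $\Pi w$ has angle
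in $I_\delta$ lies on this sheet or in $\Sh^{(k_2)}$. On the sheet,
$\Pi\overline w/r=(\cos\upsilon,\sin\upsilon)+O(r)$ is analytic, so the polar
coordinates of $\Pi\overline w$ are analytic functions of the form
$(r+O(r^2),\upsilon+O(r))$. This change of coordinates is the identity on $r=0$
and has Jacobian determinant $1$ there. It is therefore invertible near the
compact set $\{0\}\times\overline{I_\delta}$. We adopt the new coordinates as
parameters, which preserves the expansion, and restrict the angle to $I_\delta$.
\end{proof}

\begin{rem}
The argument gives slightly more than was stated. The parameter $\lambda$ can be
carried through each use of the implicit function theorem, so all the families
depend analytically on it. In the resonant case only the smallness of $t$ and
$\sigma$ matters, so the mixed sheet extends to a region
$\{|t|<\ve,\ t_1^2<\ve|t_2|\}$ that does not depend on $\delta$.
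\end{rem}

\section{Applications and examples}\label{sec:appl}

We finish by deriving the waves with critical layers of \cite[\S5]{EEW}. A
detailed study of the streamlines is made in \cite{EEV}; for their closedness the
following lemma suffices.

\begin{lemma}[Closed streamlines]\label{lem:layers}
Suppose that, at $\Lambda^*$, a point $y_0\in(0,1)$ satisfies $\psi_0'(y_0)=0$ and
$f_{k_j}(y_0)\ne0$ for all $j$. For any small $h>0$, every nontrivial solution
sufficiently near $(0,\Lambda^*)$ has a critical layer in the strip $|y-y_0|<h$.
\end{lemma}

\begin{proof}
We have $\psi_0''(y_0)\ne0$; changing the sign of $\psi$ if necessary, let it be
negative. Let $y_\Lambda$ be the nearby maximum point of
$\psi_0(\cdot\,;\Lambda)$. Since $\psi-\psi_0=O(|t|)$ in $C^1$,
Lemma~\ref{lem:forced} gives
\[
M(x):=\max_{|y-y_0|\le h}\psi(x,y)=\psi(x,y_\Lambda)+O(|t|^2)
=\psi_0(y_\Lambda)+\sum_jt_jf_{k_j}(y_0)\cos k_jx+o(|t|).
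\]
So $M$ is not constant, and $\psi<\min M$ on the edges of the strip. Cut the
strip at two minimum points of $M$ one period apart. On the boundary of the
resulting rectangle $\psi\le\min M$. As $\psi$ is smooth in the interior, Sard's
theorem provides a regular value in $(\min M,\max M)$. Its level set in the
rectangle is a nonempty union of closed curves, and the neighbouring level curves
are closed too.
\end{proof}

Let $\kappa=1$. Given $\alpha^*<0$ and $a\in\R$, formula \eqref{eq:b} shows that
$b=a$ can be solved for $\mu$ whenever $\theta_0\cot\lambda<a$. This holds for an
interval of $\lambda$ in $(0,\pi)$. The zeros of $\psi_0'$ are the points
$1+(m\pi-\lambda)/\theta_0$, $m\in\Z$, and at least $N$ of them lie in $(0,1)$ if
$\alpha^*<-N^2\pi^2$. Each $f_k$ is independent of $\lambda$ and has finitely
many zeros in $[0,1]$. Avoiding finitely many $\lambda$, we can thus apply
Lemma~\ref{lem:layers} at all these points. It remains only to choose $\alpha^*$
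and $a$.

\begin{corollary}[Waves with one crest and many critical layers]
Let $k,N\ge1$ be integers. For all but countably many $\alpha^*<-N^2\pi^2$ there
is an analytic curve of solutions of minimal period $2\pi/k$, with one crest per
minimal period and with critical layers at $N$ different heights.
\end{corollary}

\begin{proof}
For each integer $m\ge0$ with $m\ne k$, the function
$\ell(k^2+\alpha)-\ell(m^2+\alpha)$ is meromorphic in $\alpha$ and nonzero for
$\alpha>0$. Choose $\alpha^*$ different from the zeros of these functions and
from the poles of $\ell(k^2+\alpha)$, and put $a=\ell(k^2+\alpha^*)$. Then $k$ is
the only root of \eqref{eq:dispersion}, and Theorem~\ref{thm:one} applies.
\end{proof}

\begin{corollary}[Bimodal waves with a critical layer]
Let $k_1\in\{1,2,3,4\}$ and let $k_2>0$ be an integer with
$k_2^2\ge k_1^2+\frac94\pi^2$. There is a sheet of solutions, each with a
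critical layer, whose profiles are
\[
\eta=c_1t_1\cos k_1x+c_2t_2\cos k_2x+O(|t|^2),\qquad c_1c_2\ne0 .
\]
Here $t\ne0$ ranges over a small disc if $k_2/k_1\notin\Z$, and over small
sectors as in Theorem~\ref{thm:two}~ii) otherwise.
\end{corollary}

\begin{proof}
We follow the choice of $\alpha$ in \cite[Lemma 4.3]{EEW}. As $k_1^2+\alpha$ runs
through $(-\frac94\pi^2,-\pi^2)$, the value $\ell(k_1^2+\alpha)$ increases from
$0$ to $\infty$, while $\ell(k_2^2+\alpha)$ stays bounded and greater than $1$.
So the two take a common value $a>1$ at some $\alpha^*<-\pi^2$. The function
$\ell$ is strictly increasing on $(-4\pi^2,-\pi^2)$ and on $(-\pi^2,\infty)$,
with a pole in between. Since $\alpha^*>-\frac94\pi^2-16>-4\pi^2$, there is no
further root of \eqref{eq:dispersion}, and Theorem~\ref{thm:two} applies.
\end{proof}

For example, $(k_1,k_2)=(4,7)$ falls under part i) of Theorem~\ref{thm:two}, and
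$(1,k)$ with $k\ge5$ under part ii).

\end{document}
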